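# The precipitating quasi-geostrophic equations: well-posedness, non-existence, and blow-up at cloud edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The precipitating quasi-geostrophic equations describe large-scale atmospheric flow with clouds and rain. The velocity is recovered from two transported scalars through a nonlinear elliptic problem whose coefficients jump at the cloud edge. That problem is known to be uniquely solvable. Here we study the inviscid evolution itself and show that its solvability is governed by a comparison between the fall speed $V$ of the rain and the vertical velocity $W$ of the air. Let $q$ denote the water content. If $W>\max(0,V\partial_3q)$ along a non-degenerate initial cloud edge, the equations are locally well-posed, with uniqueness among all Lipschitz solutions. Without rain it suffices that $W\neq0$ there. If instead $|W|<V\partial_3q$ at one point of the edge, no Lipschitz solution exists on any time interval. Finally, some arbitrarily small real-analytic data launch solutions whose water gradient blows up in finite time. A key tool is a positivity principle for the vertical velocity which requires no regularity of the cloud.

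**Table of contents**

1. Introduction and statement of the results
2. Discussion: difficulties, overview, and related literature
3. Background and derivation of the omega equation
4. Stability of a regular cloud edge
5. Well-posedness without rain
6. Well-posedness and blow-up with rain
7. Non-existence

Appendix A. Tools from regularity theory

**Note to the reader.** Section 1 states the three theorems and the cases they leave open. Section 2 explains the ideas and their sources. The proofs occupy Sections 3–7, and the linear and quoted results they use are collected in Appendix A.

## 1. Introduction and statement of the results

The quasi-geostrophic equations model midlatitude weather as the transport of one scalar, the potential vorticity. Their Cauchy problem is well understood: smooth data launch unique global smooth solutions [BB]. They describe dry air, however. To account for condensation and rainfall, Smith and Stechmann [SS] derived the *precipitating quasi-geostrophic* (PQG) equations. On $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, in the normalisation of [RSS, Appendix E], they read

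$$D_tPV_e=-\partial_3u\cdot\nabla\theta_e,\qquad D_tM=V\partial_3q_+ .\tag{1.1}$$

Here $D_t=\partial_t+u\cdot\nabla$, and we write $f_+=\max(f,0)$ and $f_-=\min(f,0)$. The constant $V\ge0$ is the fall speed of condensed water: $V=1$ in [RSS], while $V=0$ describes cloud water that does not fall. The system is closed by *$PV_e$-and-$M$ inversion*,

$$\Delta p+\tfrac12\partial_3s_-=PV_e,\qquad s:=M-\partial_3p,\tag{1.2}$$

where $p$ has mean zero, together with

$$u=\nabla_h^\perp p=(-\partial_2p,\partial_1p,0),\qquad\theta_e=\partial_3p+\tfrac12s_-,\qquad q=s_++\tfrac12s_-.$$

The *cloud* is $\Omega_+=\{s>0\}$, the unsaturated phase is $\Omega_-=\{s<0\}$, and the *cloud edge* is $\Gamma=\{s=0\}$.

Remond-Tiedrez, Smith and Stechmann [RSS] proved that (1.2) is uniquely solvable and that $\nabla p$ is Hölder continuous. They also showed that $\nabla p$ may be no better than Lipschitz, even for smooth data. They presented this as a first step towards the well-posedness of (1.1), which they left open. Two questions are at stake.

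**Question 1:** Which initial data with a cloud launch a solution of (1.1), and is that solution unique?

**Question 2:** Does the evolution preserve regularity at the cloud edge, or does it create fronts?

In view of the example in [RSS], the following is the natural class of classical solutions.

**Definition 1.1 (Lipschitz solution).** A *Lipschitz solution* on $[0,T]$ is a pair $(p,M)$, equivalently $(p,s)$, such that $\nabla p$ and $M$ are Lipschitz on $\mathbb T^3\times[0,T]$ and (1.1) holds in the sense of distributions. Here $PV_e$ is defined by (1.2) and $u\cdot\nabla PV_e$ means $\operatorname{div}(u\,PV_e)$.

Fix $\alpha\in(0,1)$. Let $\mathcal X$ be the space of *states* $U=(PV_e,M)\in C^\alpha\times C^{1,\alpha}$ with $PV_e$ of mean zero. Given a state, set $\|f\|_{pw}=\|f\|_{C^\alpha(\Omega_+)}+\|f\|_{C^\alpha(\Omega_-)}$.

**Definition 1.2 (Regular state).** A state $U$ is *regular*, with constant $K$, if:

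1. $\Gamma\neq\emptyset$, and in each ball of radius $1/K$ centred on $\Gamma$ it is a graph of $C^{1,\alpha}$ norm at most $K$ which separates $\Omega_+$ from $\Omega_-$;
2. $\|U\|_{\mathcal X}+\|D^2p\|_{pw}\le K$;
3. $|s|\ge K^{-1}\operatorname{dist}(\cdot,\Gamma)$.

The answers involve a quantity which does not appear in (1.1). Let $H=\mathbf 1_{\{s<0\}}$, $a=1-H/2$, and $A=\operatorname{diag}(1,1,a)$. The *vertical velocity* of a state is $W=-av_3$, where $v$ is the mean-zero solution of the linear *omega equation*

$$\operatorname{curl}v=2\,\nabla\partial_1p\times\nabla\partial_2p,\qquad\operatorname{div}(Av)=0.\tag{1.3}$$

It does not depend on $V$. For a regular state, $W$ and $\partial_3q$ have traces on both sides of $\Gamma$, and the inequalities below do not depend on the side used (Lemma 3.4). A superscript $0$ refers to the initial state.

**Theorem 1.3 (Well-posedness).** *Let $U^0$ be regular and suppose that one of the following holds:*

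* *(a) $V=0$, and $W^0\ne0$ everywhere on $\Gamma^0$;*
* *(b) $V>0$, and $W^0>\max(0,V\partial_3q^0)$ everywhere on $\Gamma^0$.*

*Then for some $T>0$ there is a Lipschitz solution on $[0,T]$ with initial state $U^0$, and it is the only one on $[0,T']$ for every $T'\le T$. Moreover:*

1. *The edge remains a $C^{1,\alpha}$ surface, and $\|PV_e\|_{C^\alpha}+\|D^2p\|_{pw}$ remains bounded.*
2. *In case (b), the cloud and the fields $p$, $\theta_e$, $PV_e$ are those of the solution with $V=0$.*
3. *For each $V$, these data form a non-empty open subset of $\mathcal X$. The time $T$ is locally uniform, and $(\nabla p,M)$ depends continuously on $U^0$ in the uniform norm.*

The threshold in (b) is sharp.

**Theorem 1.4 (Non-existence).** *Let $U^0$ be regular and suppose that $|W^0|<V\partial_3q^0$ at some point of $\Gamma^0$. Then there is no Lipschitz solution with initial state $U^0$ on any interval $[0,T]$ with $T>0$.*

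Multiplying a state by $\varepsilon>0$ multiplies $q$ by $\varepsilon$ and $W$ by $\varepsilon^2$. Also, an edge which is not everywhere vertical has a point where $\partial_3q>0$, since the third component of its normal has integral zero. So when $V>0$, *every sufficiently small multiple of a regular state with such an edge fails to launch a Lipschitz solution*. Theorem 1.4 also applies to the smooth "baseball cap" example of [RSS], for which $W\equiv0$.

Solutions which do exist can break down.

**Theorem 1.5 (Blow-up).** *For every $V>0$ there are arbitrarily small trigonometric polynomials $(PV_e^0,M^0)$, each with a time $T_*\in(0,\infty)$, such that the following holds. There is a unique Lipschitz solution on $[0,T]$ for every $T<T_*$, the fields $PV_e$ and $D^2p$ are bounded on $[0,T_*)$, and*
$$\limsup_{t\uparrow T_*}\|\nabla q(t)\|_{L^\infty}=\infty.$$

For a regular cloud whose edge lies in rising air, Theorems 1.3 and 1.4 answer Question 1 up to the case of equality. They do not cover all data. We do not treat degenerate edges. Outside the scope of Theorem 1.4, we do not treat edges on which $W$ vanishes somewhere or, when $V>0$, edges in sinking air. We also do not construct discontinuous solutions.

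## 2. Discussion: difficulties, overview, and related literature

The threshold has a simple heuristic explanation. The water obeys $D_tq-V\partial_3q_+=W$. In rising air, condensation lowers the base of a cloud at speed $W/\partial_3q$. If this exceeds $V$, the base outruns the rain. Otherwise the rain reaches unsaturated air and characteristics collide, as in a shock. This picture treats $W$ as given. In reality $W$ depends nonlocally on the shape of the cloud, and the proofs must overcome three difficulties.

The first concerns existence. The source term in (1.1) and the velocity gradient both jump across a surface which moves through the fluid. Bounded potential vorticity does not give a Lipschitz velocity, so these jumps must not be imprinted on $PV_e$. When $W\neq0$ on the edge, particles cross it transversally, and integration in time turns piecewise Hölder functions into Hölder functions. Section 4 shows that regular states are stable, and Section 5 combines the two facts in a fixed point argument. The fixed point is sought for the time derivative of the state, since that is what controls transversality.

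The second concerns rain. The term $\partial_3q_+$ contains $\partial_3^2p$, so it costs a derivative in the equation for $M$. We avoid the loss by showing that rain is passive while the edge outruns it. For uniqueness this must be shown for an arbitrary Lipschitz solution, whose cloud could become irregular instantly. The key observation is that $v_3$ solves the adjoint of a non-divergence form equation, which yields a positivity principle for measurable phases (Lemma 6.1).

The third concerns non-existence. A Lipschitz solution might avoid the shock by breaking the cloud base into thin fingers. In Section 7 we exclude this. After a blow-up, the averages of the positive and negative parts of $v_3$ over planes are bounded convex functions, hence constants. This gives the sharp threshold whatever the geometry.

We now turn to earlier work. The omega equation is classical in dry meteorology [HDD], and the PQG model is developed in [SS]; see also the survey [BKM]. Wetzel, Smith and Stechmann [WSS] found exact discontinuous fronts of the PQG equations, which require both rain and a phase change. Our results show that leaving the Lipschitz class is unavoidable for an open set of data. Precipitation fronts in a tropical model were studied in [FMP, MS]. Global well-posedness is known for viscous moist primitive equations [CHKTZ, HKLT], and [CCDS, MZ] are recent contributions on other moist models. We know of no earlier existence, uniqueness, or non-existence theorem for the inviscid system (1.1) on an open set of data with a cloud edge.

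Several of our tools are borrowed. Elliptic equations with a different anisotropic operator in each phase were studied in [AM, CDS], and Section 4 is an improvement-of-flatness argument in that tradition. The stability estimate in Lemma 3.2 follows the $H^{-1}$ method of Yudovich and Loeper [Y, L]. Lemma 6.1 is inspired by the theory of adjoint solutions of Bauman and Escauriaza [Ba, E].

## 3. Background and derivation of the omega equation

In this section we rewrite the PQG equations in terms of the vertical velocity. We then record two stability estimates and the jump relations at the edge.

Write $J(f,g)=\nabla_h^\perp f\cdot\nabla g=\operatorname{div}(g\nabla_h^\perp f)$, and suppose that $\nabla p$ and $M$ are Lipschitz. Since $\partial_3p=M-s$ and $J(s,s_-)=0$, we have $\partial_3u\cdot\nabla\theta_e=\frac12J(M,s_-)$. The first equation in (1.1) is therefore

$$\partial_tPV_e=\operatorname{div}G,\qquad G:=-u\,PV_e-\tfrac12s_-\nabla_h^\perp M.\tag{3.1}$$

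Set $Y=\nabla p+\frac12s_-e_3$, so that $\operatorname{div}Y=PV_e$. Mollifying $Y$ shows that
$$\operatorname{div}((u\cdot\nabla)Y)=\operatorname{div}(u\operatorname{div}Y)+\sum_i\partial_iu\cdot\nabla Y_i.$$
The terms with $i=1,2$ equal $J(\partial_ip,\partial_ip)=0$. Together with a similar computation for the curl, this gives

$$\operatorname{div}((u\cdot\nabla)Y)=-\operatorname{div}G,\qquad\operatorname{curl}((u\cdot\nabla)\nabla p)=2\nabla\partial_1p\times\nabla\partial_2p.\tag{3.2}$$

In particular, (1.3) has the unique mean-zero $L^2$ solution $v=(u\cdot\nabla)\nabla p+\nabla\psi$, where $\psi$ is determined by $\operatorname{div}(Av)=0$.

**Lemma 3.1 (Equivalent formulation).** *Let $\nabla p$ and $M$ be Lipschitz in space and time, and set $v=D_t\nabla p$. Then (1.1) is equivalent to*

$$\operatorname{div}\big(v+\tfrac12(D_ts_-)e_3\big)=0,\qquad D_ts-V\partial_3s_+=-v_3.\tag{3.3}$$

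*In that case $v$ solves (1.3) for almost every $t$, and almost everywhere*

$$D_ts_-=-Hv_3,\qquad(D_t-V\partial_3)s_+=-(1-H)v_3.\tag{3.4}$$

*Proof.* By (3.2), $\operatorname{div}(D_tY)=\partial_tPV_e-\operatorname{div}G$. Also $D_tM=D_ts+v_3$. This proves the equivalence. Restricting the second equation in (3.3) to $\{s<0\}$ and to $\{s\geq0\}$ gives (3.4), because the derivatives of a Lipschitz function vanish almost everywhere on its zero set. Hence $D_tY=Av$, and (1.3) follows from (3.2) and (3.3). ∎

We will often integrate such identities along trajectories. The flow of a Lipschitz divergence-free field is bi-Lipschitz and preserves measure, so this is legitimate along almost every trajectory. The resulting inequalities between values of continuous functions then extend to all trajectories.

Next we compare two solutions $p$ and $\bar p$ of (1.2). Let $\beta=(s_--\bar s_-)/(s-\bar s)\in[0,1]$, with $\beta=\bar H$ where $s=\bar s$, and let $A^\beta=\operatorname{diag}(1,1,1-\beta/2)$. Writing $\delta$ for differences,

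$$\operatorname{div}(A^\beta\nabla\delta p)=\delta PV_e-\tfrac12\partial_3(\beta\,\delta M).\tag{3.5}$$

Testing with $\delta p$ gives

$$\|\nabla\delta p\|_{L^2}\le2\|\delta PV_e\|_{H^{-1}}+\|\delta M\|_{L^2}.\tag{3.6}$$

**Lemma 3.2 (Stability without rain).** *Two Lipschitz solutions with $V=0$ satisfy $N(t)\le e^{Ct}N(0)$, where $N=\|\delta PV_e\|_{H^{-1}}^2+\|\delta M\|_{L^2}^2$ and $C$ depends on their Lipschitz norms.*

*Proof.* We have $D_t\delta M=-\delta u\cdot\nabla\bar M$ and
$$\partial_t\delta PV_e+\operatorname{div}(u\,\delta PV_e)=-\operatorname{div}\big(\overline{PV}_e\,\delta u+\tfrac12\delta(s_-)\nabla_h^\perp\bar M-\tfrac12\delta M\,\nabla_h^\perp s_-\big).$$
Test these with $\delta M$ and with $\phi=\Delta^{-1}\delta PV_e$ respectively. Integration by parts gives $|\int\Delta\phi\;u\cdot\nabla\phi|\le C\|\nabla u\|_{L^\infty}\|\nabla\phi\|_{L^2}^2$. The remaining terms are bounded by $CN$ thanks to (3.6). Grönwall's inequality concludes the proof. ∎

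**Lemma 3.3 (Continuity of the vertical velocity).** *Consider a Lipschitz solution with $V\ge0$, and let $v^0$ solve (1.3) at time $0$. For almost every $t$,*
$$\|v(t)-v^0\|_{L^2}^2\le C\big(t^2+|\{|s^0|\le Ct\}|\big).$$

*Proof.* The field $E=2(\partial_1p-\partial_1p^0)\nabla\partial_2p-2(\partial_2p-\partial_2p^0)\nabla\partial_1p^0$ is $O(t)$ and has the same curl as $v-v^0$. So $v-v^0$ equals $E$ minus its mean plus a gradient. Moreover $\operatorname{div}(A^0(v-v^0))=\operatorname{div}((A^0-A)v)$, where $v$ is bounded and $A=A^0$ outside $\{|s^0|\le Ct\}$. The energy estimate for the gradient gives the claim. ∎

For a regular state, let $\nu$ be the unit normal to $\Gamma$ pointing into the cloud, let $k=1-\nu_3^2/2$, and denote by $|_\pm$ the traces from $\Omega_\pm$.

**Lemma 3.4 (Jump relations).** *If $U$ is regular with constant $K$, then $\|v\|_{pw}\le C(K)$, and on $\Gamma$*

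$$D^2p|_-=D^2p|_+-\frac{\partial_3s|_+}{2k}\,\nu\otimes\nu,\qquad\nabla s|_+=k\nabla s|_-,\qquad v_3|_+=k\,v_3|_-.\tag{3.7}$$

*In particular $(W,\partial_3q)|_+=2k\,(W,\partial_3q)|_-$.*

*Proof.* The bound follows from Theorem A.2. Write $\nabla s|_+=g\nu$. Since $\nabla p$ is continuous, $D^2p|_--D^2p|_+=c\,\nu\otimes\nu$ for some $c$, and so $\nabla s|_-=(g-c\nu_3)\nu$. The continuity of $PV_e$ gives $c+\frac12(g-c\nu_3)\nu_3=0$, that is, $c=-g\nu_3/(2k)$. This proves the first two relations.

Since $\operatorname{curl}v$ is bounded, $v|_--v|_+=c'\nu$. The continuity of $\nu\cdot Av$ gives $c'=\frac12\nu_3v_3|_-$, which proves the third. Finally, $(W,\partial_3q)=a(-v_3,\partial_3s)$. ∎

## 4. Stability of a regular cloud edge

In this section we show that regularity persists under perturbations which are bounded in $\mathcal X$ and small in a weaker norm. We first describe the model solutions, then prove an improvement of flatness, and then iterate it.

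Let $Q$ be a polynomial of degree at most two and let $m$ be affine. Suppose that $\ell=m-\partial_3Q$ is not constant, and set $\nu=\nabla\ell/|\nabla\ell|$ and $k=1-\nu_3^2/2$. The associated *profile* is

$$P[Q,m]=Q-\frac{\partial_3\ell}{4k|\nabla\ell|^2}\,(\ell_-)^2.\tag{4.1}$$

A direct computation gives $S:=m-\partial_3P=\ell_++\ell_-/k$ and $\Delta P+\frac12\partial_3S_-=\Delta Q$. So $P$ solves (1.2) with data $(\Delta Q,m)$.

**Lemma 4.1 (Improvement of flatness).** *Given $\Lambda\ge1$, there are $\lambda\in(0,\frac12)$ and $\varepsilon_0,\delta_0,\gamma,C_0>0$ with the following property. Let $p\in H^2(B_1)$ solve (1.2) with $|PV_e|+|\nabla M|\le\Lambda$ and $s(0)=0$. Suppose that $\Lambda^{-1}\le|\nabla\ell|\le\Lambda$ and that, for some $\varepsilon\le\varepsilon_0$,*

$$\frac1{|B_1|}\int_{B_1}|\nabla(p-P[Q,m])|^2\le\varepsilon^2,\qquad|M-m|+|PV_e-\Delta Q|\le\delta_0\varepsilon\ \text{ in }B_1.\tag{4.2}$$

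*Then $|s-S|\le C_0\varepsilon^\gamma$ in $B_{1/2}$. Moreover there is a harmonic polynomial $h$, of degree at most two and with coefficients bounded by $C_0\varepsilon$, such that*
$$\frac1{|B_\lambda|}\int_{B_\lambda}|\nabla(p-P[Q+h,m])|^2\le\lambda^{2+2\alpha}\varepsilon^2.$$

*Proof.* Differentiating (1.2) in $x_3$ gives $\operatorname{div}(A\nabla s)=\operatorname{div}(\nabla M-PV_e\,e_3)$. Since $s-S(0)$ is bounded in $L^2$, De Giorgi's theorem [GT, Theorem 8.24] bounds a Hölder seminorm of $s$ in $B_{3/4}$. Interpolating with $\|s-S\|_{L^2}\le C\varepsilon$ proves the first claim.

For the second claim, consider first a solution $\phi$ of the flat transmission problem

$$\operatorname{div}(A_\nu\nabla\phi)=0\ \text{ in }B_1,\qquad A_\nu=\operatorname{diag}\big(1,1,1-\tfrac12\mathbf 1_{\{x\cdot\nu<0\}}\big),\tag{4.3}$$

with $\int_{B_1}|\nabla\phi|^2\le|B_1|$. Tangential differentiation shows that $\phi$ is smooth up to the plane from each side, with bounds independent of $\nu$. Its two second-order Taylor polynomials at $0$ form a piecewise quadratic solution $\Pi$ of (4.3), and $|\nabla(\phi-\Pi)|\le C_1|x|^2$ in $B_{1/2}$. Fix $\lambda$ with $C_1^2\lambda^4<\lambda^{2+2\alpha}$, and take $C_0$ larger than the bound on the coefficients of $\Pi$.

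A piecewise quadratic solution of (4.3) is determined by its restriction to $\{x\cdot\nu>0\}$. Indeed, if that restriction vanishes, then on the other side the solution is a multiple of $(x\cdot\nu)^2$, and the equation forces the multiple to be zero.

Suppose now that the claim fails along a sequence with $\varepsilon_j\to0$ and $\delta_{0,j}\to0$. By the first claim $\ell_j(0)\to0$, so along a subsequence $\ell_j$ converges to a positive multiple of some $x\cdot\nu$. Let $\phi_j$ be $(p_j-P_j)/\varepsilon_j$ minus its mean. By (3.5), $\operatorname{div}(A^{\beta_j}\nabla\phi_j)\to0$ in $H^{-1}$. Along a further subsequence, $A^{\beta_j}\to A_\nu$ almost everywhere and $\phi_j$ converges weakly to a solution $\phi$ of (4.3). Caccioppoli's inequality for $\phi_j-\phi$ makes this convergence strong in $H^1(B_{1/2})$.

Let $h$ be the harmonic polynomial equal to $\Pi$ on $\{x\cdot\nu>0\}$. By (4.1), the quotients
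$$\varepsilon_j^{-1}\big(P[Q_j+\varepsilon_jh,m_j]-P[Q_j,m_j]\big)$$
converge in $H^1(B_1)$ to a piecewise quadratic function equal to $h$ on that half-space. By (3.5) again, the limit solves (4.3), so it is $\Pi$. Hence $\varepsilon_jh$ satisfies the conclusion for large $j$, a contradiction. ∎

We write $U^j\rightharpoonup U^*$ if $U^j$ is bounded in $\mathcal X$ and converges to $U^*$ in $C^0\times C^1$. For bounded sequences this is the same as convergence in the sense of distributions. By (3.6) and Theorem A.1, it implies that $\nabla p^j\to\nabla p^*$ and $s^j\to s^*$ uniformly. If $U^*$ is regular, then $\Gamma^j\to\Gamma^*$ in the Hausdorff distance, because $s^*$ changes sign across $\Gamma^*$.

**Proposition 4.2 (Stability of regular states).** *Let $U^*$ be regular and let $R>0$. There are $\delta,K>0$ such that every state with $\|U\|_{\mathcal X}\le R$ and $\|U-U^*\|_{C^0\times C^1}\le\delta$ is regular with constant $K$.*

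*Proof.* *Step 1: expansion at the edge.* Choose $\Lambda\geq 2R$ with $4/\Lambda\le|\nabla s^*|\le\Lambda/4$ for the traces from the cloud. Let $\varepsilon_1\le\varepsilon_0$ be a small constant, specified below.

Let $x^*\in\Gamma^*$. By (3.7), the one-sided Taylor polynomials of $p^*$ at $x^*$ form a profile $P[Q^*,m^*]$, where $m^*$ is the affine Taylor polynomial of $M^*$. In $B_r(x^*)$, the Hessian of $p^*-P[Q^*,m^*]$ is $O(r^\alpha)$ outside a slab of thickness $Cr^{1+\alpha}$, and it is bounded inside the slab. Hence the gradient is $O(r^{1+\alpha})$. Choose $r_0$ so small that this gradient is at most $\varepsilon_1r_0/2$ in $B_{r_0}(x^*)$ and that $2Rr_0^\alpha\le\delta_0\varepsilon_1$.

For small $\delta$, each $x_0\in\Gamma$ is close to some $x^*\in\Gamma^*$. Let $m$ be the affine Taylor polynomial of $M$ at $x_0$, and set
$$Q_0=Q^*+\tfrac16\big(PV_e(x_0)-PV_e^*(x^*)\big)|x-x_0|^2.$$
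The rescaling $p\mapsto r^{-2}p(x_0+r\,\cdot)$, $M\mapsto r^{-1}M(x_0+r\,\cdot)$ preserves (1.2) and the family of profiles. For small $\delta$, the hypotheses of Lemma 4.1 hold after this rescaling with $r=r_0$ and $\varepsilon=\varepsilon_1$.

We now apply the lemma repeatedly, with $r_j=\lambda^jr_0$ and $\varepsilon=\lambda^{j\alpha}\varepsilon_1$. The second condition in (4.2) persists by the choice of $r_0$, since the corrections are harmonic. The total change of $\nabla\ell$ is at most $C\varepsilon_1$, and we choose $\varepsilon_1$ so that this is at most $1/\Lambda$. The resulting polynomials $Q_j$ converge to some $Q_{x_0}$, and $|\nabla(Q_j-Q_{x_0})|\le Cr_j^{1+\alpha}$ in $B_{r_j}(x_0)$. Since $\nabla P=\nabla Q-\frac{\nu_3}{2k}\ell_-\nu$ and $|\ell_j|\le Cr_j$ in that ball, the profiles obey the same bound. So $P_{x_0}=P[Q_{x_0},m]$ satisfies, for $r\le r_0/2$,

$$\frac1{|B_r|}\int_{B_r(x_0)}|\nabla(p-P_{x_0})|^2\le Cr^{2+2\alpha},\qquad\sup_{B_r(x_0)}|s-S_{x_0}|\le Cr^{1+\gamma\alpha}.\tag{4.4}$$

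Here $\ell_{x_0}(x_0)=0$ and $\Lambda^{-1}\le|\nabla\ell_{x_0}|\le\Lambda$. The constants do not depend on $U$ or $x_0$.

*Step 2: comparison of profiles.* Let $x_0,x_1\in\Gamma$ be at a small distance $r$. By (4.4), both $\ell_{x_0}$ and $\ell_{x_1}$ are positive in $B_{r/4}(x_0+\frac r2\nu_{x_0})$. In that ball the two profiles equal $Q_{x_0}$ and $Q_{x_1}$, so (4.4) gives $|D^2Q_{x_0}-D^2Q_{x_1}|\le Cr^\alpha$. It follows that $\nabla\ell_{x_0}$ and both one-sided Hessians of $P_{x_0}$ are $\alpha$-Hölder functions of $x_0$.

Consider a short segment near $x_0$ in the direction $\nu_{x_0}$. By (4.4), $s$ changes sign along it, and at each of its zeros $s$ passes strictly from negative to positive values. There is therefore exactly one zero. So $\Gamma$ is locally a graph, and by (4.4) it has the Hölder continuous normal $\nu_{x_0}$. This proves item 1 of Definition 1.2.

*Step 3: estimates in each phase.* Let $x$ lie at a small distance $d>0$ from $\Gamma$, and let $x_0$ be a nearest point. Since $s$ has one sign in $B_d(x)$, (4.4) shows that $\ell_{x_0}$ has that sign in $B_{3d/4}(x)$ and that $|s(x)|\ge cd$. In this ball, $p-P_{x_0}$ solves a constant-coefficient equation whose right side is $O(d^\alpha)$ and has bounded $C^\alpha$ seminorm. Interior Schauder estimates and (4.4) give
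$$|D^2p(x)-D^2P_{x_0}(x)|\le Cd^\alpha,\qquad[D^2p]_{C^\alpha(B_{d/2}(x))}\le C.$$

Let $x'$ lie in the same phase as $x$. If $|x-x'|\le d/2$, we use the second bound. Otherwise we use the first bound at both points, together with Step 2. In either case $|D^2p(x)-D^2p(x')|\le C|x-x'|^\alpha$. At a fixed distance from $\Gamma$, interior estimates and the uniform closeness of $s$ to $s^*$ suffice. This proves items 2 and 3. ∎

The following consequence lets us propagate strict inequalities on the edge.

**Lemma 4.3 (Convergence of traces).** *Let $U^j\rightharpoonup U^*$ with $U^*$ regular. Then $H^j$, $D^2p^j$, and $v^j$ converge in $L^2$ to $H^*$, $D^2p^*$, and $v^*$.*

*Suppose also that $f^j\to f^*$ in $L^2$, with $\|f^j\|_{pw}$ bounded and $\|f^*\|_{pw}$ finite, each norm referring to the corresponding state. If $x^j\in\overline{\Omega^j_\pm}$ and $x^j\to x$, then $f^j(x^j)\to f^*(x)$, where values on the edge are traces from $\Omega_\pm$.*

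*Proof.* The functions $H^j$ and $D^2p^j$ are bounded, and by Proposition 4.2 they converge locally uniformly off $\Gamma^*$. The energy estimate for (1.3) then gives the convergence of $v^j$.

For fixed $r$, the average of $f^j$ over $B_r(x)\cap\Omega^j_\pm$ converges to that of $f^*$ over $B_r(x)\cap\Omega^*_\pm$. For large $j$, these averages lie within $Cr^\alpha$ of $f^j(x^j)$ and of $f^*(x)$ respectively. Let $r\to0$. ∎

## 5. Well-posedness without rain

In this section $V=0$. We construct solutions by Schauder's fixed point theorem. Their uniqueness is already contained in Lemma 3.2.

**Theorem 5.1 (Existence without rain).** *Let $U^*$ be regular, with $W^*\neq0$ on $\Gamma^*$. There are $T,K>0$ such that every $U^0$ close enough to $U^*$ in $\mathcal X$ launches a Lipschitz solution on $[0,T]$. Its Lipschitz norm is at most $K$, and its states are regular with constant $K$.*

*Proof.* The equations are $\partial_tPV_e=\operatorname{div}G$ and $\partial_tM=m$, with $G$ as in (3.1) and $m=-u\cdot\nabla M$. Let $Z^*=(G^*,m^*)$ be these fields for the state $U^*$, and let $R=2\|U^*\|_{\mathcal X}+2$.

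To an arbitrary pair $Z=(G,m)$ on $\mathbb T^3\times[0,T]$ we associate the path $U(t)=U^0+\int_0^t(\operatorname{div}G,m)$. Let $\mathcal K$ be the set of those $Z$ for which
$$\|Z\|_{C^\alpha(\mathbb T^3\times[0,T])}\le R_1,\qquad\|Z-Z^*\|_{C^0}\le\eta,\qquad\sup_t\|U(t)\|_{\mathcal X}\le R.$$
We will choose $R_1$ depending only on $U^*$, then $\eta$ small, and finally $T\leq1$ and $\|U^0-U^*\|_{\mathcal X}$ small. The set $\mathcal K$ is convex and compact in $C^0$. It is non-empty, since it contains a time-independent mollification of $Z^*$ when $T$ is small.

*Step 1: the edge moves transversally.* Let $Z\in\mathcal K$. As $T\to0$ and $U^0\to U^*$, we have $U(t)\rightharpoonup U^*$ uniformly over $\mathcal K$. By Proposition 4.2, the states $U(t)$ are regular with a constant depending only on $U^*$. Let $p,s,u$ be the associated fields.

Apply (3.5) to two nearby times. The coefficient $\beta$ converges to $H$ almost everywhere, so $p\in C^1([0,T];H^1)$ and

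$$\operatorname{div}(A\nabla\partial_tp)=\operatorname{div}\big(G-\tfrac12Hm\,e_3\big).\tag{5.1}$$

By Theorem A.2, $\|\nabla\partial_tp\|_{pw}\le C(R_1)$. So $\nabla p$ and $s$ are Lipschitz in space and time, and
$$D_ts=m-\partial_3\partial_tp+u\cdot\nabla s$$
is bounded in the piecewise norm. As $\eta,T\to0$ and $U^0\to U^*$, this function converges in $L^2$ to the same expression formed from $U^*$ and $Z^*$.

That limit is $-v_3^*$. To see this, let $\dot p$ solve (5.1) for $U^*$ and $Z^*$, and drop the stars. Since $m=-u\cdot\nabla M$, we have $A(u\cdot\nabla)\nabla p=(u\cdot\nabla)Y+\frac12Hm\,e_3$. By (3.2) and (5.1), the field $\nabla\dot p+(u\cdot\nabla)\nabla p$ solves (1.3), so it equals $v$. Hence $m-\partial_3\dot p+u\cdot\nabla s=-v_3$.

Choose disjoint small neighbourhoods $\mathcal N_\pm$ of the sets $\Gamma^*\cap\{\pm W^*>0\}$. By Lemma 4.3 and compactness, there is $c>0$ such that, once the parameters are small enough,

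$$\pm D_ts\ge c\quad\text{almost everywhere in }\mathcal N_\pm\times[0,T],\tag{5.2}$$

and $\{|s|<c\}$ lies in a fixed compact subset of $\mathcal N_+\cup\mathcal N_-$.

Let $X(t,y)$ be the flow of $u$. For small $T$, a trajectory which meets $\{|s|<c\}$ stays in $\mathcal N_+$ or in $\mathcal N_-$. By (5.2), every trajectory therefore spends time at most $C\rho$ in $\{|s|\le\rho\}$, for every $\rho>0$.

*Step 2: jumps are smoothed by the flow.* The values of $s$ on the trajectories from $y$ and $y'$ differ by at most $C|y-y'|$. So the two trajectories lie in the same open phase, except during a set of times of measure at most $C\min(T,|y-y'|)$. Consequently

$$\int_0^T|f(X(t,y),t)-f(X(t,y'),t)|\,dt\le CT^{1-\alpha}|y-y'|^\alpha\sup_t\|f(t)\|_{pw}.\tag{5.3}$$

Apply this to $f=\nabla u$ in the equation $\partial_t\nabla X=(\nabla u\circ X)\nabla X$. Grönwall's inequality gives $\|\nabla X(t)-I\|_{C^\alpha}\le CT^{1-\alpha}$, and the same bound follows for the inverse flow.

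Now define $\tilde U=(\widetilde{PV}_e,\tilde M)$ by
$$D_t\tilde M=0,\qquad D_t\widetilde{PV}_e=-\tfrac12\nabla_h^\perp\tilde M\cdot\nabla s_-,\qquad\tilde U(0)=U^0.$$
The bound on the flow controls $\tilde M$, and (5.3) then controls $\widetilde{PV}_e$. For small $T$ we obtain
$$\|\tilde U(t)\|_{\mathcal X}\le\|U^0\|_{\mathcal X}+CT^{1-\alpha}\le R.$$

*Step 3: the fixed point.* The path $\tilde U$ is the one associated with
$$\tilde Z=\big(-u\widetilde{PV}_e-\tfrac12s_-\nabla_h^\perp\tilde M,\ -u\cdot\nabla\tilde M\big).$$
The quantities $u$, $D_t\widetilde{PV}_e$, and $D_t\nabla\tilde M$ are bounded in terms of $U^*$ alone. So are the space-time $C^\alpha$ norms of $\widetilde{PV}_e$ and $\nabla\tilde M$. Those of $u$ and $s$ are at most $C(U^*)+C(R_1)T^{1-\alpha}$. We may thus fix $R_1\geq\|Z^*\|_{C^\alpha}$, depending only on $U^*$, such that $\|\tilde Z\|_{C^\alpha}\le R_1$ for small $T$. Moreover $\tilde Z(0)\to Z^*$ uniformly as $U^0\to U^*$, so
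$$\|\tilde Z-Z^*\|_{C^0}\le\|\tilde Z(0)-Z^*\|_{C^0}+R_1T^\alpha\le\eta.$$
Hence $Z\mapsto\tilde Z$ maps $\mathcal K$ into itself.

This map is continuous. If $Z^j\to Z$ uniformly, then $u^j\to u$ and $s^j\to s$ uniformly. The fields $\widetilde{PV}{}_e^j$ and $\nabla\tilde M^j$ are precompact in $C^0$. Any limit solves the linear transport equations above, written in divergence form, and these have a unique solution.

Schauder's theorem provides a fixed point, for which $U=\tilde U$. By (3.1) this is the desired solution. ∎

We call a Lipschitz solution with $V=0$ a *regular solution* if its states are regular with a uniform constant. By Lemmas 3.4 and 4.3, its fields $v$ and $\nabla s$ extend continuously to the closure of each phase in space-time. The same is true of $W$ and of $D_ts=-v_3$.

## 6. Well-posedness and blow-up with rain

In this section we first prove the positivity principle for the vertical velocity. We use it to show that rain is passive as long as the edge outruns it, and then deduce Theorems 1.3 and 1.5.

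Write $\Delta_h=\partial_1^2+\partial_2^2$. If $\operatorname{div}(Av)=0$, then

$$\Delta_hv_3+\partial_3^2(av_3)=\sum_{i=1,2}\partial_i(\partial_iv_3-\partial_3v_i).\tag{6.1}$$

The operator on the left is the adjoint of $\Delta_h+a\partial_3^2$, and the right side involves only $\operatorname{curl}v$.

**Lemma 6.1 (Positivity principle).** *There is $\varepsilon_*>0$ with the following property. Let $a:\mathbb T^3\to[\frac12,1]$ be measurable, and let $v\in L^2$ satisfy $\operatorname{div}(Av)=0$. Suppose that for some $c>0$, some $r\in(0,1]$, and all $x$ in an open set $\mathcal O$,*
$$r\|\operatorname{curl}v\|_{L^\infty}\le\varepsilon_*c,\qquad\frac1{|B_r|}\int_{B_r(x)}(v_3+c)_+^2\le\varepsilon_*^2c^2.$$
*Then $v_3\le0$ almost everywhere in $\mathcal O$.*

*Proof.* Mollify $a$ and correct $v$ by a gradient to restore $\operatorname{div}(Av)=0$. The corrected fields have the same curl and converge to $v$ in $L^2$. After doubling $\varepsilon_*$, we may therefore assume that $a$ is smooth. Then $v\in W^{1,n}$ for every finite $n$. No constant below depends on the smoothness of $a$.

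Fix $x\in\mathcal O$. Use coordinates $y$ centred at $x$, dilated by $2/r$, with a further factor $\sqrt{3/2}$ in the vertical. Put $\mathcal L=\Delta_h+b\,\partial_3^2$ with $b=3a/2\in[\frac34,\frac32]$. By (6.1), the function $z=-v_3/c$ satisfies
$$\mathcal L^*z=\operatorname{div}f\ \text{ in }B_2,\qquad\|f\|_{L^\infty}+\|(1-z)_+\|_{L^2(B_2)}\le C\varepsilon_*.$$
We must show that $z(0)\ge0$.

Let $w$ be the positive multiple of the Dirichlet Green function in $B_2$ such that $-\mathcal Lw=\mu\delta_0$ and $\min_{|y|=1}w=1$. Then $\mu>0$, and $w\ge1$ in $B_1$.

The function $|y|^{-5/3}$ is a subsolution of $\mathcal L$ away from $0$, because $\frac{11}3\min(1,b)\ge2+b$. Comparing $w$ with a multiple of $|y|^{-5/3}-2^{-5/3}$ in $B_2\setminus B_\rho$ gives $\min_{|y|=\rho}w\le C\rho^{-5/3}$. The Krylov–Safonov Harnack inequality [GT, Corollary 9.25], followed by comparison with the supersolution $4-|y|^2$, yields
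$$w\le C|y|^{-5/3}\ \text{ in }B_1,\qquad w\le C(4-|y|^2)\ \text{ in }B_2\setminus B_1.$$

Fix a smooth convex function $\Phi$ with $\Phi=0$ on $(-\infty,\frac14]$ and $\Phi'=1$ on $[\frac34,\infty)$. Then $\Phi(w)$ is supported at a fixed distance from $\partial B_2$, and
$$\mathcal L\Phi(w)=-\mu\delta_0+\Theta,\qquad\Theta=\Phi''(w)\big(|\nabla_hw|^2+b(\partial_3w)^2\big)\ge0.$$
The function $\Theta$ is supported outside $B_1$, so Lemma A.3 gives $\|\Theta\|_{L^2}\le C$. The same lemma gives $\int_{\rho/2<|y|<\rho}|\nabla w|\le C\rho^{1/3}$ for $\rho\le1$, whence $\|\nabla\Phi(w)\|_{L^1}\le C$.

Along each ray from $\partial B_1$ to $\partial B_2$, the function $w$ takes all values in $[0,1]$. By the Cauchy–Schwarz inequality, $\int\Theta\ge c_0\big(\int_0^1\sqrt{\Phi''}\big)^2=:c_1>0$.

Finally we test the equation for $z$ with $\Phi(w)$. This is legitimate because $z\in W^{1,4}$ and $\Phi(w)\in W^{1,4/3}$. We obtain
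$$\mu z(0)=\int z\Theta+\int f\cdot\nabla\Phi(w)\ge c_1-C\varepsilon_*,$$
which is positive for small $\varepsilon_*$. ∎

Now let $(\bar p,\bar s)$ be a regular solution without rain on $[0,T]$. Let $V>0$, and define the rain water $q_r$ by the linear equation

$$(\bar D_t-V\partial_3)q_r=(1-\bar H)\bar W,\qquad q_r(0)=\bar s_+(0).\tag{6.2}$$

We refer to the integral curves of $\bar u-Ve_3$ as *rain trajectories*.

**Proposition 6.2 (Rain is passive).** *Suppose that $\bar W>\max(0,V\partial_3\bar q)$ on $\bar\Gamma(t)$ for all $t\in[0,T]$. Then $q_r$ is Lipschitz and vanishes on $\{\bar s\le0\}$.*

*Suppose in addition that $q_r>0$ on $\{\bar s>0\}$. Then $(\bar p,\ \bar s_-+q_r)$ is a Lipschitz solution with fall speed $V$. It is the only one with its initial state on $[0,T']$, for every $T'\le T$.*

*Proof.* *Step 1: existence.* By continuity and compactness, there is $c>0$ such that
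$$-\bar v_3\ge c\quad\text{and}\quad(\bar D_t-V\partial_3)\bar s\ge c\qquad\text{wherever }0<|\bar s|\le c.$$
Let $\sigma(t)$ be the value of $\bar s$ on the rain trajectory from $y$. It increases at rate at least $c$ while $|\sigma|<c$. So there is $t_y\in[0,T]$ such that $\sigma$ is negative before $t_y$, positive after $t_y$, and

$$|\sigma(t)|\ge c\min(|t-t_y|,1).\tag{6.3}$$

Integrating (6.2) along the trajectory shows that $q_r=0$ wherever $\bar s\le0$.

In the cloud, $\operatorname{div}\bar v=0$, and both $\bar v$ and $\operatorname{curl}\bar v$ are $C^\alpha$. Interior Schauder estimates therefore give
$$|\nabla\bar W|\le C\operatorname{dist}(\cdot,\bar\Gamma)^{\alpha-1}\le C\bar s^{\,\alpha-1}.$$
Consider two rain trajectories starting at a small distance $\rho$. They remain within $C\rho$ of each other. For a large constant $C'$, the times at which $|\sigma|\le C'\rho$ have measure $O(\rho)$ by (6.3). At all other times, the segment joining the trajectories lies in one phase, with $|\bar s|\ge|\sigma|/2$ on it. The right sides of (6.2) then differ by at most $C\rho|\sigma|^{\alpha-1}$, which is integrable in time by (6.3). So $q_r$ is Lipschitz in space, and by (6.2) also in time.

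Under the positivity assumption, $s=\bar s_-+q_r$ has $s_-=\bar s_-$ and $s_+=q_r$. The first equation in (3.3) is inherited from $(\bar p,\bar s)$. The second is the sum of (6.2) and $\bar D_t\bar s_-=-\bar H\bar v_3$.

*Step 2: uniqueness.* Let $(p,s)$ be any Lipschitz solution on $[0,T']$ with the same initial state. Let $t_0$ be the largest time up to which it agrees with ours, and suppose that $t_0<T'$.

The function $s(t_0)$ vanishes only on $\bar\Gamma(t_0)$, which is a null set. By Lemma 3.3, $v(t)\to\bar v(t_0)$ in $L^2$ as $t\downarrow t_0$, outside a null set of times. Also $\operatorname{curl}v$ is bounded, and $\bar v_3(t_0)\le-c$ near $\bar\Gamma(t_0)$. We apply Lemma 6.1, choosing first $r$ and then $\tau>0$ small. This gives a neighbourhood $\mathcal O$ of $\bar\Gamma(t_0)$ such that
$$v_3\le0\quad\text{almost everywhere in }\mathcal O\times(t_0,t_0+\tau).$$

Let $\hat M$ solve $D_t\hat M=0$ with $\hat M(t_0)=\bar M(t_0)$. Then $\hat s=\hat M-\partial_3p$ is Lipschitz and satisfies $D_t\hat s=-v_3$ and $\hat s(t_0)=\bar s(t_0)$. We claim that $\hat s_-=s_-$ on $[t_0,t_0+\tau]$, after decreasing $\tau$.

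A trajectory of $u$ starting close to $\bar\Gamma(t_0)$ stays in $\mathcal O$. Along almost every such trajectory, both $s_-$ and $\hat s_-$ solve $\dot y=-\mathbf 1_{\{y<0\}}v_3$, with the same initial value $y_0\le0$. Since $v_3\le0$, the only non-positive solution is $\min(y_0-\int v_3,0)$. Along all other trajectories, $s$ and $\hat s$ keep a common strict sign. When that sign is negative, they have the same initial value and solve the same equation. This proves the claim.

By Lemma 3.1, $(p,\hat s)$ is a Lipschitz solution without rain, so it equals $(\bar p,\bar s)$ by Lemma 3.2. Then $s_-=\bar s_-$, and (3.4) shows that $s_+$ solves (6.2). Hence the two solutions agree up to $t_0+\tau$, a contradiction. ∎

The next state shows that hypotheses (a) and (b) can be met, and it will also provide the blow-up.

**Example 6.3 (A cloud band).** Put $\vartheta=x_2+x_3$ and
$$p^0=\cos x_1\cos\vartheta,\qquad s^0=\cos(x_1+\tfrac\pi4)-\cos\tfrac\pi8.$$
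Since $\partial_3s^0_-=0$, these solve (1.2) with the trigonometric polynomials $PV_e^0=-3p^0$ and $M^0=s^0+\partial_3p^0$. This state is regular, and its cloud is the band $|x_1+\frac\pi4|<\frac\pi8$. We compute
$$(u^0\cdot\nabla)\nabla p^0=\tfrac12\big(-\sin2\vartheta,\ \sin2x_1,\ \sin2x_1\big).$$
Because $a$ depends only on $x_1$, this field solves (1.3). So $W^0=-\frac12\sin2x_1>0$ on the closed cloud, while $\partial_3q^0=0$. The hypotheses of Theorem 1.3 hold for every $V\ge0$.

*Proof of Theorem 1.3.* The set of admissible data is open by Proposition 4.2 and Lemma 4.3, and it is non-empty by Example 6.3. In case (a), existence and uniqueness follow from Theorem 5.1 and Lemma 3.2.

In case (b), let $(\bar p,\bar s)$ be the solution given by Theorem 5.1. By Lemma 4.3, after decreasing $T$ we have $\bar W>\max(0,V\partial_3\bar q)$ in a fixed neighbourhood $\mathcal N$ of $\Gamma^0$. For small $c$ and $T$, any rain trajectory which meets $\{|\bar s|<c\}$ stays in $\mathcal N$. On such a trajectory $q_r>0$ wherever $\bar s>0$, since $\bar W>0$ there. On every other rain trajectory in the cloud, $q_r\ge c-CT>0$. Proposition 6.2 now gives existence, uniqueness, and items 1 and 2.

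All these bounds are locally uniform in $U^0$. So the solutions launched by a convergent sequence of data are precompact in the uniform norm. Any limit is a Lipschitz solution, as one sees from the divergence form (3.1). Uniqueness then gives continuous dependence. ∎

*Proof of Theorem 1.5.* If $(p,M)$ is a solution with fall speed $V$, then $\varepsilon(p,M)(x,\varepsilon t)$ is one with fall speed $\varepsilon V$. It therefore suffices to prove blow-up for the state of Example 6.3 and all large $V$.

Let $(\bar p,\bar s)$ be its regular solution without rain. Take $T$ so small that $\bar W\ge c>0$ on the closed cloud for all $t\le T$.

We first show that the edge tilts. Near $x_1=-\pi/8$ it is a graph $x_1=\zeta(x_2,x_3,t)$. On $\Gamma^0$ we have $k=1$, so the two traces of $(\partial_t\bar s,\nabla\bar s)$ agree at time $0$. Hence $\bar s$ is differentiable there, and
$$\zeta=-\frac\pi8+t\Big(\cos\frac\pi8\,\sin\vartheta-\frac{W^0|_+}{\partial_1s^0}\Big)+o(t),$$
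where the quotient is a constant. So at some small time $t_1>0$ the function $\zeta$ depends on $x_3$. By periodicity, $\partial_3\zeta$ takes both signs, and thus $\partial_3\bar q>0$ somewhere on $\bar\Gamma(t_1)$.

Consider the continuous function
$$\omega(t)=\min_{\bar\Gamma(t)}\big(\bar W-V\partial_3\bar q\big)\big|_+.$$
It is positive at $t=0$ and, for all large $V$, negative at $t_1$. Let $T_*$ be its first zero. On every interval $[0,T']$ with $T'<T_*$, Proposition 6.2 applies: the positivity of $q_r$ follows from that of $\bar W$ in the cloud. It yields the unique Lipschitz solution, and its fields $PV_e$ and $D^2p$ are those of the regular solution, hence bounded.

Suppose that $|\nabla q|\le L$ on $[0,T_*)$. Then $q_r\le L\operatorname{dist}(\cdot,\bar\Gamma)\le KL\bar s$ in the cloud. Follow the rain trajectory leaving any point of $\bar\Gamma(t)$, with $t<T_*$. Along it $q_r$ and $\bar s$ start from zero, with initial rates $\bar W$ and $\bar W-V\partial_3\bar q$ respectively. Therefore $c\le KL\,\omega(t)$, which is impossible as $t\uparrow T_*$. ∎

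## 7. Non-existence

In this section we prove Theorem 1.4. We magnify a hypothetical solution near the initial edge and compute the planar averages of its vertical velocity. These turn out to be too small to keep the rain away from the unsaturated air.

*Proof of Theorem 1.4.* Suppose that a Lipschitz solution exists. Let $\Sigma\subset\Gamma^0$ be a closed set of positive area on which $|W^0|<V\partial_3q^0$.

*Step 1: choice of centres.* Since $U^0$ is regular, Lemma 3.3 gives $\|v(t)-v^0\|_{L^2}^2\le Ct$. So the measures
$$\mu_\tau=\tau^{-2}\Big(\int_0^\tau|v-v^0|^2\,dt\Big)dx$$
have bounded mass. By Vitali's covering lemma, the points $x\in\Sigma$ with $\mu_\tau(B_\rho(x))>N\rho^2$ for some $\rho\le1$ form a set of area at most $C/N$. Fixing $N$ large, we find $x_\tau\in\Sigma$ such that

$$\mu_\tau(B_\rho(x_\tau))\le N\rho^2\quad\text{for all }\rho\le1.\tag{7.1}$$

Along a sequence $\tau\to0$ we have $x_\tau\to x_*\in\Sigma$. Let $\nu$ and $k$ be taken at $x_*$, and write $\nabla s^0|_+=g\nu$ and $v_3^0|_+=z_*$ there. With $c=V\nu_3$, the hypothesis reads

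$$|z_*|<gc.\tag{7.2}$$

*Step 2: the limit problem.* Evaluate $s/\tau$ and $v$ at the point $x_\tau+\tau(y+t\,u^0(x_*))$ and the time $\tau t$, for $(y,t)\in\mathbb R^3\times[0,1]$. Along a subsequence, the first converges locally uniformly to a Lipschitz function $S$, and the second converges weakly-$*$ to a bounded field $\mathsf v$. Put $z=\mathsf v_3$ and $\xi=y\cdot\nu$. Passing to the limit in (3.3) and using (3.7),
$$\partial_tS-V\partial_3S_+=-z,\qquad\operatorname{curl}\mathsf v=0,\qquad\operatorname{div}\big(\mathsf v+\tfrac12\partial_tS_-\,e_3\big)=0,$$
with $S(y,0)=g(\xi_++\xi_-/k)$. Let $\mathsf H=\mathbf 1_{\{S<0\}}$. As in Lemma 3.1,

$$\partial_tS_-=-\mathsf Hz,\qquad(\partial_t-V\partial_3)S_+=-(1-\mathsf H)z.\tag{7.3}$$

Hence $\operatorname{div}(\mathsf A\mathsf v)=0$, where $\mathsf A=\operatorname{diag}(1,1,1-\mathsf H/2)$.

Set $\mathsf k=\nu\cdot\mathsf A\nu$. It equals $k$ where $S<0$ and $1$ elsewhere. For large $L$, the function $S$ has the sign of $\xi$ on $\{|\xi|>L\}$. On that set the rescaled $v_3^0$ converges to $z_*/\mathsf k$, by (3.7). So (7.1) and weak lower semicontinuity give

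$$\int_0^1\int_{B_R\cap\{|\xi|>L\}}|\mathsf kz-z_*|^2\le CR^2\quad\text{for all }R\ge1.\tag{7.4}$$

*Step 3: planar averages.* Let $\chi\ge0$ be a smooth function on $\nu^\perp$, supported in the unit disc and of integral one. Define
$$\langle f\rangle_R(\xi,t)=R^{-2}\int_{\nu^\perp}f(y'+\xi\nu,t)\,\chi(y'/R)\,dy'.$$
Along a sequence $R\to\infty$, the functions $\langle\mathsf k|z_\pm|\rangle_R$ converge weakly-$*$ to bounded functions $Z_\pm(\xi,t)$.

Apply Lemma A.4 with the test function $R^{-2}\chi(y'/R)\phi(\xi,t)$, where $\phi\ge0$. The terms in which $\chi$ is differentiated contribute $O(1/R)$. Therefore $\partial_\xi^2Z_\pm\ge0$. A bounded convex function on $\mathbb R$ is constant, so $Z_\pm$ does not depend on $\xi$.

On the other hand, (7.4) shows that $Z_\pm-|(z_*)_\pm|$ is square integrable on $\{|\xi|>L\}\times(0,1)$. We conclude that

$$Z_\pm\equiv|(z_*)_\pm|.\tag{7.5}$$

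*Step 4: the contradiction.* Consider a point $y$ with $-c<\xi<0$. Two paths arrive at $(y,1)$. The rain path $t\mapsto y+(1-t)Ve_3$ starts with $S_+=g(\xi+c)$. The stationary path starts with $S_-=g\xi/k$. At $(y,1)$, at least one of $S_+$ and $S_-$ vanishes. Integrating (7.3) along the corresponding path, we find for almost every such $y$ that
$$1\le\frac1{g(\xi+c)}\int_0^1(\mathsf kz_+)\big(y+(1-t)Ve_3,t\big)\,dt+\frac1{g|\xi|}\int_0^1(\mathsf k|z_-|)(y,t)\,dt.$$
Average over $y'$, integrate against a non-negative test function of $\xi$, and let $R\to\infty$. Bounded tangential shifts do not affect the limit, so (7.5) gives
$$1\le\frac{(z_*)_+}{g(\xi+c)}+\frac{|(z_*)_-|}{g|\xi|}\qquad\text{for all }\xi\in(-c,0).$$
Let $\xi\to0$ if $z_*\ge0$, and let $\xi\to-c$ if $z_*<0$. In both cases $|z_*|\ge gc$, which contradicts (7.2). ∎

## Appendix A. Tools from regularity theory

We first state two quoted results.

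**Theorem A.1 ($PV_e$-and-$M$ inversion [RSS, Section 5]).** *For $M\in L^2$ and $PV_e\in H^{-1}$ of mean zero, (1.2) has a unique mean-zero solution $p\in H^1$. If $\nabla M$ and $PV_e$ are bounded, then $p\in H^2$ and, for some universal $\gamma_0\in(0,1)$,*
$$\|\nabla p\|_{C^{\gamma_0}}\le C\big(\|\nabla M\|_{L^\infty}+\|PV_e\|_{L^\infty}\big).$$

**Theorem A.2 (Transmission estimate).** *Let $\Gamma$ and $\Omega_\pm$ satisfy item 1 of Definition 1.2, and let $A=\operatorname{diag}(1,1,1-\frac12\mathbf 1_{\Omega_-})$. If $\psi\in H^1$ solves $\operatorname{div}(A\nabla\psi)=\operatorname{div}F$ on $\mathbb T^3$, then $\|\nabla\psi\|_{pw}\le C(K,\alpha)\|F\|_{pw}$.*

This is the Schauder estimate across a single $C^{1,\alpha}$ interface; see [D2, Theorem 1.2] and [D1, Corollary 2 and Remark 3]. The underlying estimate is local. It transfers to the torus by flattening $\Gamma$ in each chart and using the global energy estimate.

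The last two lemmas are standard in nature. We include proofs to show that they require no regularity of the coefficient.

**Lemma A.3 (Gradient estimate).** *Let $\mathcal L=\Delta_h+b\,\partial_3^2$ with $\frac34\le b\le\frac32$. A smooth solution of $\mathcal Lw=0$ in $B_{2\rho}$ satisfies*
$$\Big(\frac1{|B_\rho|}\int_{B_\rho}|\nabla w|^4\Big)^{1/4}\le\frac C\rho\sup_{B_{2\rho}}|w|,$$
*with a universal constant $C$.*

*Proof.* For compactly supported $\varphi$ we have $\int\mathcal L\varphi\,\partial_3^2\varphi=\int|\nabla_h\partial_3\varphi|^2+b(\partial_3^2\varphi)^2$. So $\|\partial_3^2\varphi\|_{L^2}\le\frac43\|\mathcal L\varphi\|_{L^2}$, and hence $\|D^2\varphi\|_{L^2}=\|\Delta\varphi\|_{L^2}\le C\|\mathcal L\varphi\|_{L^2}$. Take $\rho=1$ and $\varphi=\zeta^2w$ for a cutoff $\zeta$, and absorb $\|\zeta\nabla w\|_{L^2}$ by interpolation. This bounds $w$ in $H^2(B_1)$. Sobolev's inequality and scaling conclude the proof. ∎

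**Lemma A.4 (Kato's inequality).** *Let $a:\mathbb R^3\to[\frac12,1]$ be measurable, and let $\mathsf v\in L^2_{loc}$ satisfy $\operatorname{curl}\mathsf v=0$ and $\operatorname{div}(\operatorname{diag}(1,1,a)\mathsf v)=0$. Then $z=\mathsf v_3$ satisfies, in the sense of distributions,*
$$\Delta_h|z_\pm|+\partial_3^2(a|z_\pm|)\ge0.$$

*Proof.* Write $\mathsf v=\nabla\psi$ in a ball. Mollify $a$ and solve the Dirichlet problem with the boundary values of $\psi$. The solutions converge to $\psi$ in $H^1$, so we may assume that $a$ and $z$ are smooth. By (6.1), $\Delta_hz+\partial_3^2(az)=0$. For a smooth convex function $\Psi$ it follows that
$$\Delta_h\Psi(z)+\partial_3^2(a\Psi(z))\ge(\partial_3^2a)\big(\Psi(z)-z\Psi'(z)\big).$$
Let $\Psi$ run through mollifications of $z\mapsto|z_\pm|$. The right side then tends to zero locally uniformly. ∎
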